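\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\mb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A formula for families of exposing maps]{A formula for families of exposing maps in strictly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lewandowski's theorem on continuous families of exposing maps for varying strictly pseudoconvex domains. The maps are written down in terms of a polynomial arc and the logarithm of a support function.
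\end{abstract}

\maketitle

\section{Introduction}

Consider a bounded domain $G\subset\mb{C}^n$ with $\mc{C}^2$ boundary. A point $\zeta\in\partial G$ is \emph{globally strongly convex} if $\partial G$ is strongly convex at $\zeta$ and the real tangent hyperplane at $\zeta$ contains no other point of $\overline G$. An \emph{exposing map for $G$ at $\zeta$} is a holomorphic embedding $h$ of a neighbourhood of $\overline G$ into $\mb{C}^n$ for which $h(\zeta)$ is a globally strongly convex point of $h(G)$. Diederich, Forn\ae ss and Wold proved the following.

\begin{theorem}[\cite{DiFW}]
A strictly pseudoconvex domain with $\mc{C}^2$ boundary has an exposing map at each of its boundary points.
\end{theorem}

In their work on the squeezing function, Deng, Guan and Zhang \cite{DGZ} asked how such maps behave when the point and the domain move. We take the setting from \cite{Lew}.

\begin{prob}\label{Problem}
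Let $k\geq2$ and let $\rho\in\mc{C}^k(\mb{D}\times\mb{C}^n)$ be plurisubharmonic, where $\mb{D}$ is the unit disc. Suppose that each $r_t:=\rho(t,\cdot)$ is strictly plurisubharmonic, that $G_t:=\{r_t<0\}$ is a bounded domain, and that $dr_t\neq0$ on $\partial G_t$. Can exposing maps for $G_t$ at $\zeta\in\partial G_t$ be chosen with $\mc{C}^{k-2}$ dependence on $(t,\zeta)$?
\end{prob}

Lewandowski \cite[Theorem 1.3]{Lew} obtained a continuous family over a compact disc of parameters, provided that the boundary points can be joined to a large sphere by a family of arcs. Our purpose is to give a simple proof of his theorem. Fix $\sigma\in(0,1)$ and put
$$
P:=\{(t,\zeta):|t|\leq\sigma,\ \zeta\in\partial G_t\}.
$$
Throughout, $p$ stands for the pair $(t,\zeta)$, $K_p:=\overline{G_t}$, and $\nu_p$ is the outer unit normal to $\partial G_t$ at $\zeta$. We write $\langle z,w\rangle:=\sum z_j\overline{w}_j$, and $\mb{B}(a,R)$ for the open ball with centre $a$ and radius $R$.

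\begin{theorem}\label{main}
Let $(G_t)$ be as in Problem \ref{Problem}, with $K_p\subset\mb{B}(0,R)$ for all $p\in P$. Suppose that there are $\mc{C}^1$ embeddings $\gamma_p:[0,1]\to\mb{C}^n$, depending continuously on $p\in P$ in the $\mc{C}^1$ norm, such that
$$
\gamma_p(0)=\zeta,\qquad\|\gamma_p(1)\|=R,\qquad\gamma_p(x)\notin K_p\cup\partial\mb{B}(0,R)\quad(0<x<1).
$$
Then there are exposing maps $h_p$ for $G_t$ at $\zeta$, $p\in P$, defined on neighbourhoods of $K_p$ of uniform size, such that $(p,z)\mapsto h_p(z)$ is continuous, and even of class $\mc{C}^{k-1}$.
\end{theorem}

\begin{rem}\label{regularity}
By a $\mc{C}^{k-1}$ family we mean the restriction of a $\mc{C}^{k-1}$ map, holomorphic in $z$, defined on an open neighbourhood of
$$
\mc{K}:=\{(p,z):p\in P,\ z\in K_p\}
$$
in $\mb{C}^{1+n}\times\mb{C}^n$. In \cite{Lew} one has $k=2$, the arcs are smooth and form a $\mc{C}^2$-continuous family, and the conclusion is continuity. Thus Theorem \ref{main} contains that result.
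\end{rem}

The proof in \cite{Lew} builds on \cite{DiFW} and on the treatment of a fixed domain by Deng, Forn\ae ss and Wold \cite{DeFW}. It uses jet interpolation by automorphisms of $\mb{C}^n$, a parametric Mergelyan theorem on varying Stein compacts, an exposing theorem for the ball, and Simon's parametric version \cite{Sim} of Forstneri\v{c}'s splitting lemma. We need none of these. Our maps are
\begin{equation}\label{formula}
\begin{gathered}
h_p(z):=\Gamma_p(\varphi_p(z))+A_p(\varphi_p(z))(z-\zeta),\\
\varphi_p(z):=-\eps\log\big(e^{-1/\eps}-f_p(z)\big),
\end{gathered}
\end{equation}
where $\eps>0$ is small and $f_p$, $A_p$, $\Gamma_p$ come from the next two statements. Both are made under the assumptions of Theorem \ref{main}.

\begin{prop}\label{support}
There are $c>0$ and a $\mc{C}^{k-1}$ family of holomorphic functions $(f_p)_{p\in P}$ such that $f_p(\zeta)=0$, $df_p(\zeta)=\langle\cdot,\nu_p\rangle$, and
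$$
\re f_p(z)\leq-c\|z-\zeta\|^2,\qquad z\in K_p.
$$
\end{prop}

\begin{prop}\label{arcs}
There is an $n\times n$ matrix $A_p(s)$, polynomial in $s\in\mb{C}$ and in the real coordinates of $p$, such that for every $p\in P$:
\begin{enumerate}[\upshape(a)]
\item $A_p(0)=I$, and $A_p(s)$ is invertible for $s\in[0,1]$;
\item $\Gamma_p(s):=\zeta+\int_0^sA_p(x)\nu_p\,dx$ is injective on $[0,1]$, and $\Gamma_p((0,1])$ is disjoint from $K_p$;
\item the real linear form $\Lambda_p(w):=\re\langle A_p(1)^{-1}w,\nu_p\rangle$ is strictly smaller on $K_p\cup\Gamma_p([0,1))$ than at $\Gamma_p(1)$.
\end{enumerate}
\end{prop}

The function $\varphi_p$ equals $1$ at $\zeta$, is almost $0$ away from $\zeta$, and takes values close to $[0,1]$. So $h_p$ drags a tiny piece of $K_p$ along $\Gamma_p$ and hardly moves the rest. As it is defined on all of $K_p$ from the outset, there are no embeddings to glue.

Pulling a boundary point along an arc by a conformal map with a thin spike is an idea of Forstneri\v{c} and Wold \cite{FW}, carried to higher dimensions in \cite{DiFW}. The closest precedent for \eqref{formula} that we know is \cite[Section 2]{DeFW}, where powers of a peak function give explicit maps, $\mc{C}^1$-close to the identity, that make a boundary point \emph{locally} strongly convex. Our proof of injectivity combines a compactness argument like that of \cite[Lemma 2.3]{DeFW} with the computation behind the Noshiro--Warschawski univalence criterion. Proposition \ref{support} is a variant of known results on peak functions (see \cite{Gra}, \cite[Lemma 2.2]{DeFW} and \cite{LewPeak}), and the first step of its proof is the classical construction.

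Section \ref{Prelim} lists the standard facts that we use. The two propositions are proved in Section \ref{tools}, and Theorem \ref{main} in Section \ref{mainProof}. Section \ref{concluding} deals with parameters in the whole disc.

\section{Preliminaries}\label{Prelim}

Put $\nabla r:=(\partial r/\partial\overline z_1,\dots,\partial r/\partial\overline z_n)$, so that $\nu_p=\nabla r_t(\zeta)/\|\nabla r_t(\zeta)\|$. At a zero $\zeta$ of a real $\mc{C}^2$ function $r$, Taylor's formula reads
\begin{equation}\label{Taylor}
r(z)=2\re L(z)+\mc{L}_r(\zeta;z-\zeta)+o(\|z-\zeta\|^2).
\end{equation}
Here $\mc{L}_r$ is the Levi form, and the Levi polynomial $L$ is a holomorphic polynomial with $L(z)=\langle z-\zeta,\nabla r(\zeta)\rangle+O(\|z-\zeta\|^2)$.

If $V$ is a sufficiently small open neighbourhood of $\overline{G_{t_0}}$, then $r_{t_0}>0$ on $\partial V$. This has two consequences. First, for small $\eta>0$ the set $V\cap\{r_{t_0}<\eta\}$ is pseudoconvex, so $\overline{G_{t_0}}$ has a basis of pseudoconvex neighbourhoods. Second, for $t$ near $t_0$ the connected set $G_t$ meets $V$ and misses $\partial V$, hence lies in $V$. It follows that \emph{$P$ and $\mc{K}$ are compact}.

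Let $Z^d$ denote the open $d$-neighbourhood of a set $Z$. By compactness of $\mc{K}$ and Cauchy's formula, the members of a family as in Remark \ref{regularity} are defined on $K_p^d$ for some $d>0$ independent of $p$, and each of their $z$-derivatives is bounded and continuous in $(p,z)$ there.

We use the following textbook results.
\begin{enumerate}[(i)]
\item (First Cousin problem, see \cite{Hor}.) If $\Omega_1,\Omega_2\subset\mb{C}^n$ are open and $\Omega_1\cup\Omega_2$ is pseudoconvex, then each holomorphic function on $\Omega_1\cap\Omega_2$ equals $u_2-u_1$ for some $u_j\in\mc{O}(\Omega_j)$.
\item (Covering homotopy theorem, see \cite{Ste}.) A homotopy of maps from a compact metric space to the base of a fibre bundle lifts to the total space, starting from any given lift of its initial map.
\item Embeddings of a compact interval form an open set in the $\mc{C}^1$ norm.
\item An injective holomorphic map from an open subset of $\mb{C}^n$ to $\mb{C}^n$ is biholomorphic onto an open set.
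\end{enumerate}

\section{Proofs of Propositions \ref{support} and \ref{arcs}}\label{tools}

\begin{proof}[Proof of Proposition \ref{support}]
The conditions on $f_p$ are preserved by convex combinations. By a finite smooth partition of unity in $p$, it is therefore enough to construct $f_p$ for $p$ near a given $p_0=(t_0,\zeta_0)\in P$.

\smallskip
\noindent\textit{Step 1. One point.} Let $r:=r_{t_0}$, $K:=K_{p_0}$, and let $L$ be the Levi polynomial of $r$ at $\zeta_0$. By \eqref{Taylor} there is $a>0$ such that $2\re L<r$ for $0<\|z-\zeta_0\|\leq3a$. The compact set $\{L=0,\ a\leq\|z-\zeta_0\|\leq3a\}$ thus misses $K$, and so misses a pseudoconvex neighbourhood $\Omega$ of $K$. Apply (i) to
$$
\Omega_1:=\Omega\cap\mb{B}(\zeta_0,3a),\qquad\Omega_2:=\Omega\setminus\overline{\mb{B}}(\zeta_0,a)
$$
to write $1/L=u_2-u_1$. Adding one constant to both functions, we arrange that $\re u_1<0$ on $K':=K\cap\overline{\mb{B}}(\zeta_0,2a)$, that $\re u_2<0$ on $K'':=K\setminus\mb{B}(\zeta_0,2a)$, and that $C:=-u_1(\zeta_0)$ is real and positive. Since $\re(1/L+u_1)<0$ on $K'\setminus\{\zeta_0\}$, the formulas
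$$
g:=\frac{L}{1+u_1L}\ \text{ near }K',\qquad g:=\frac1{u_2}\ \text{ near }K''
$$
define a holomorphic function near $K$, with $\re g<0$ on $K\setminus\{\zeta_0\}$. We have $g=L+CL^2+O(\|z-\zeta_0\|^3)$, so \eqref{Taylor} gives
\begin{equation}\label{Hessian}
r+Cr^2-2\re g=\mc{L}_r(\zeta_0;z-\zeta_0)+2C|L|^2+o(\|z-\zeta_0\|^2).
\end{equation}

\smallskip
\noindent\textit{Step 2. Nearby points.} Correct $g$ by an affine function:
$$
g_p(z):=g(z)-g(\zeta)-dg(\zeta)(z-\zeta)+\langle z-\zeta,\nabla r_t(\zeta)\rangle.
$$
This is of class $\mc{C}^{k-1}$ in $(p,z)$, and $g_{p_0}=g$. For $p\in P$ near $p_0$ the function $\psi_p:=r_t+Cr_t^2-2\re g_p$ and its gradient vanish at $\zeta$. By \eqref{Hessian} and continuity, there is an open ball $B$ centred at $\zeta_0$ such that, for all $p$ near $p_0$, we have $\zeta\in B$, $r_t>-1/C$ on $B$, and the real Hessian of $\psi_p$ is uniformly positive definite on $B$. Hence, with $c'>0$ independent of such $p$,
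$$
2\re g_p\leq-\psi_p\leq-c'\|z-\zeta\|^2\quad\text{on }K_p\cap B.
$$
Since $\re g<0$ on $K\setminus B$ and $\mc{K}$ is compact, $\re g_p$ is bounded above on $K_p\setminus B$ by a fixed negative constant for $p$ near $p_0$. So $f_p:=g_p/\|\nabla r_t(\zeta)\|$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arcs}]
All families of arcs below are continuous in $p$ in the $\mc{C}^1$ norm. As $P$ is compact, the constants can be chosen independently of $p$. For arcs $\alpha_p$ and real linear forms $\ell_p$, continuous in $p$, consider the conditions
\begin{gather}
\alpha_p\text{ is an embedding},\quad\alpha_p(0)=\zeta,\quad\alpha_p((0,1])\cap K_p=\varnothing;\label{start}\\
\ell_p(\alpha_p'(1))>0,\qquad\ell_p<\ell_p(\alpha_p(1))\ \text{ on }K_p\cup\alpha_p([0,1)).\label{end}
\end{gather}
If $\alpha_p'(0)=\nu_p$, then \eqref{start} survives $\mc{C}^1$-small changes that fix $\alpha_p(0)$. Indeed, (iii) applies, $r_t\circ\alpha_p$ stays strictly increasing on some $[0,a]$, and $\alpha_p([a,1])$ stays away from $K_p$. Condition \eqref{end} survives small changes of $\ell_p$ together with changes of $\alpha_p$ that are uniformly small on $[0,1]$ and $\mc{C}^1$-small on $[\frac12,1]$. Indeed, $\ell_p\circ\alpha_p$ stays strictly increasing on some $[1-a,1]$, and what remains is a strict inequality on a compact set.

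\smallskip
\noindent\textit{Step 1. A straight end.} Let $e_p:=\gamma_p'(1)/\|\gamma_p'(1)\|$. Since $\gamma_p([0,1))\subset\mb{B}(0,R)$, we have $\re\langle\gamma_p(1),e_p\rangle\geq0$. So the segment from $\gamma_p(1)$ to $\gamma_p(1)+2Re_p$ meets $\overline{\mb{B}}(0,R)$ only at its initial point. Prolong $\gamma_p$ along this segment with velocity $\gamma_p'(1)$, rescale the parameter linearly to $[0,1]$, and keep the name $\gamma_p$. The form $\ell_p:=\re\langle\cdot,e_p\rangle$ is at most $R$ on the ball, and increases along the segment to a value at least $2R$. Hence the new arcs satisfy \eqref{start} and \eqref{end}.

\smallskip
\noindent\textit{Step 2. A normal start.} For $N>0$ put $\theta(x):=(1-e^{-Nx})/N$ and
$$
\alpha_p(x):=\gamma_p(x-\theta(x))+\theta(x)\nu_p.
$$
Then $0<\theta(x)\leq x$ for $x>0$, and
\begin{equation}\label{velocity}
\alpha_p'(x)=(1-e^{-Nx})\gamma_p'(x-\theta(x))+e^{-Nx}\nu_p.
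\end{equation}
In particular $\alpha_p'(0)=\nu_p$. As $\gamma_p$ does not enter $G_t$, we have $\re\langle\gamma_p'(0),\nu_p\rangle\geq0$, so the form $m_p:=\re\langle\cdot,\nu_p+\gamma_p'(0)\rangle$ is positive on both $\nu_p$ and $\gamma_p'(0)$. Choose $a\in(0,\frac12)$ with
$$
m_p(\gamma_p'(x))>0,\qquad\frac{\partial}{\partial y}\,r_t(\gamma_p(x)+y\nu_p)>0\qquad\text{for }x,y\in[0,2a].
$$
For every $N$, the first inequality and \eqref{velocity} show that $\alpha_p$ embeds $[0,2a]$. The second gives $r_t(\alpha_p(x))>r_t(\gamma_p(x-\theta(x)))\geq0$ for $0<x\leq2a$.

As $N\to\infty$, $\alpha_p\to\gamma_p$ uniformly on $[0,1]$ and in $\mc{C}^1$ on $[a,1]$, uniformly in $p$. So for large $N$ the arc $\alpha_p$ embeds $[a,1]$ in $\mb{C}^n\setminus K_p$, and $\alpha_p([0,a])$ misses $\alpha_p([2a,1])$. Thus \eqref{start} holds. By stability, \eqref{end} also holds for large $N$, with $\ell_p=\re\langle\cdot,\tau_p(1)\rangle$, where $\tau_p:=\alpha_p'/\|\alpha_p'\|$.

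\smallskip
\noindent\textit{Step 3. The matrices.} Let $S$ be the unit sphere of $\mb{C}^n$. Apply (ii) to the fibre bundle
$$
U(n)\times S\to S\times S,\qquad(U,v)\mapsto(v,Uv),
$$
the homotopy $(p,x)\mapsto(\nu_p,\tau_p(x))$, and the initial lift $(I,\nu_p)$. We get unitary matrices $U_p(x)$, continuous in $(p,x)$, with $U_p(0)=I$ and $U_p(x)\nu_p=\tau_p(x)$. The invertible matrices $F_p(x):=\|\alpha_p'(x)\|U_p(x)$ satisfy
$$
F_p(0)=I,\qquad F_p(x)\nu_p=\alpha_p'(x),\qquad\re\langle F_p(1)^{-1}w,\nu_p\rangle=\frac{\ell_p(w)}{\|\alpha_p'(1)\|}.
$$
By the Weierstrass theorem, approximate $F$ uniformly on $P\times[0,1]$ by a polynomial matrix $A$. Adding $I-A_p(0)$, we may assume $A_p(0)=I$. If the approximation is close enough, then (a) holds, $\Gamma_p$ is $\mc{C}^1$-close to $\alpha_p$, and $\|\alpha_p'(1)\|\Lambda_p$ is close to $\ell_p$. The stability of \eqref{start} and \eqref{end} gives (b) and (c).
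\end{proof}

\section{Proof of Theorem \ref{main}}\label{mainProof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\eps>0$ let $\delta:=e^{-1/\eps}$ and $D_p:=K_p^{\delta^2}$. The function $\re f_p+c\|z-\zeta\|^2$ is nonpositive on $K_p$, and its gradient is bounded near $K_p$, uniformly in $p$. So for small $\eps$ and some $M$ independent of $p$ and $\eps$,
\begin{equation}\label{halfplane}
\frac\delta2+c\|z-\zeta\|^2\leq\re(\delta-f_p(z))\leq|\delta-f_p(z)|\leq M,\qquad z\in D_p.
\end{equation}
Hence \eqref{formula}, with the principal logarithm, defines a $\mc{C}^{k-1}$ family of holomorphic maps $h_p:D_p\to\mb{C}^n$. Note that $\varphi_p(\zeta)=1$ and $h_p(\zeta)=\Gamma_p(1)$. We show that for all sufficiently small $\eps$, every $h_p$ is an exposing map.

Write $h_p(z)=H_p(z,\varphi_p(z))$, where
$$
H_p(z,s):=\Gamma_p(s)+A_p(s)(z-\zeta)
$$
does not depend on $\eps$. We have $H_p(z,0)=z$ and $H_p(\zeta,s)=\Gamma_p(s)$. By (b), $H_p$ is therefore injective on
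$$
Y_p:=(K_p\times\{0\})\cup(\{\zeta\}\times[0,1]).
$$
Since $\Gamma_p'=A_p\nu_p$, its differential is
\begin{equation}\label{dH}
dH_p(z,s)(v,\lambda)=A_p(s)(v+\lambda\nu_p)+\lambda A_p'(s)(z-\zeta).
\end{equation}

\medskip
\noindent\textbf{Limits of the graphs.} We claim the following.
\begin{itemize}
\item[$(*)$] Let $\eps_j\to0$, $p_j\in P$, $z_j\in D_{p_j}$ and $s_j:=\varphi_{p_j}(z_j)$, where $D_{p_j}$ and $\varphi_{p_j}$ are formed with $\eps_j$. Then a subsequence of $(p_j,z_j,s_j)$ converges to some $(p,z,s)$ with $(z,s)\in Y_p$.
\end{itemize}
Indeed, \eqref{halfplane} gives $|\im s_j|<\pi\eps_j/2$ and $-\eps_j\log M\leq\re s_j\leq1+\eps_j\log2$. So a subsequence converges, with $z\in K_p$ and $s\in[0,1]$. If $z\neq\zeta$, then \eqref{halfplane} shows that the logarithms in \eqref{formula} stay bounded, whence $s=0$.

\medskip
\noindent\textbf{Injectivity.} Suppose that for a sequence $\eps_j\to0$ there are $p_j\in P$ and $z_j\neq z_j'$ in $D_{p_j}$ with $h_{p_j}(z_j)=h_{p_j}(z_j')$. Let $s_j,s_j'$ be the values of $\varphi_{p_j}$ at these points. By $(*)$ we may assume that $p_j\to p$ and that $(z_j,s_j)$ and $(z_j',s_j')$ converge to points of $Y_p$. As $H_p$ is injective on $Y_p$, they have the same limit $(z,s)$. Let $d_j>0$ be the distance between $(z_j,s_j)$ and $(z_j',s_j')$. Along a further subsequence,
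$$
(z_j-z_j',\,s_j-s_j')/d_j\to(v,\lambda)\neq0,\qquad\text{and then}\qquad dH_p(z,s)(v,\lambda)=0.
$$
Since $A_p(s)$ is invertible, \eqref{dH} forces $\lambda\neq0$.

The values $w_j,w_j'$ of $e^{-1/\eps_j}-f_{p_j}$ at $z_j,z_j'$ lie in the right half-plane. Integrating $1/w$ along the segment between them, we get
$$
\frac{s_j-s_j'}{d_j}=q_j\,\frac{f_{p_j}(z_j)-f_{p_j}(z_j')}{d_j},\qquad q_j:=\eps_j\int_0^1\frac{dx}{xw_j+(1-x)w_j'},
$$
and $\re q_j>0$. The two difference quotients tend to $\lambda$ and $df_p(z)v$, respectively. If $z\neq\zeta$, then $q_j\to0$ by \eqref{halfplane}, contradicting $\lambda\neq0$. If $z=\zeta$, then \eqref{dH} gives $v=-\lambda\nu_p$, so $df_p(\zeta)v=-\lambda$ and $q_j\to-1$, contradicting $\re q_j>0$.

Thus, for small $\eps$, all the maps $h_p$ are injective on $D_p$. By (iv) they are embeddings.

\medskip
\noindent\textbf{Global strong convexity.} Put $u_p(z,s):=\Lambda_p(H_p(z,s)-\Gamma_p(1))$. By \eqref{dH}, the functions $u_p$ and $\re(f_p(z)+s-1)$ have the same value and differential at $(\zeta,1)$. Since $\re f_p\leq0$ on $K_p$, there is $C\geq1$, independent of $p$, such that
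\begin{equation}\label{tip}
u_p(z,s)\leq\re(s-1)+C\big(|s-1|^2+\|z-\zeta\|^2\big),\qquad z\in K_p,\ |s-1|\leq1.
\end{equation}
Set $\eta:=1/(4C)$. Let $z\in K_p$, $s:=\varphi_p(z)$, and write $1-s=a+ib$.

Consider first the points with $a\geq\eta$. For small $\eps$ we have $u_p(z,s)<0$ at all of them, for all $p$. Otherwise $(*)$ would yield some $p$ and $(z,s)\in Y_p$ with $s\leq1-\eta$ and $u_p(z,s)\geq0$, contrary to (c).

Now let $a<\eta$. Taking real parts in $e^{(a+ib)/\eps}=1-f_p(z)/\delta$ gives
$$
e^{a/\eps}\cos(b/\eps)\geq1+\frac c\delta\|z-\zeta\|^2,\qquad|b/\eps|<\frac\pi2.
$$
In particular $a\geq0$. From $\cos y\leq e^{-y^2/2}$ for $|y|<\pi/2$, and from $e^x-1\leq xe^x$, we obtain
$$
b^2\leq2\eps a,\qquad c\|z-\zeta\|^2\leq\delta(e^{a/\eps}-1)\leq\frac{e^{-(1-\eta)/\eps}}{\eps}\,a.
$$
Both coefficients of $a$ tend to $0$ with $\eps$. So for small $\eps$ we have $b^2+\|z-\zeta\|^2\leq\eta a$. Also $a^2\leq\eta a$, and \eqref{tip} gives
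$$
u_p(z,s)\leq-a+2C\eta a=-\frac a2\leq-\|z-\zeta\|^2.
$$

The second case covers all $z\in K_p$ near $\zeta$, because $\varphi_p(\zeta)=1$. Hence the real affine function $w\mapsto\Lambda_p(w-h_p(\zeta))$ is negative on $h_p(K_p)\setminus\{h_p(\zeta)\}$. As $h_p$ is biholomorphic, this function is at most $-c_p\|w-h_p(\zeta)\|^2$ for $w\in h_p(K_p)$ near $h_p(\zeta)$, with some $c_p>0$. The first property shows that its zero set is the tangent hyperplane to the $\mc{C}^2$ boundary of $h_p(G_t)$ at $h_p(\zeta)$, and that this hyperplane meets $\overline{h_p(G_t)}$ nowhere else. The second shows that the boundary is strongly convex at $h_p(\zeta)$.
\end{proof}

\section{Concluding remarks}\label{concluding}

The last section of \cite{Lew} raises two further tasks, still assuming that the arcs exist: to improve the regularity in the parameters, and to let $t$ range over all of $\mb{D}$. The first is covered by Theorem \ref{main}.

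For the second, suppose that the arcs are given for all $t\in\mb{D}$; the radius $R$ may depend continuously on $t$. In Proposition \ref{support} take a locally finite partition of unity, so that $c$ is uniform on compact sets of parameters. The rest of the construction involves three choices: $N$, the accuracy of the approximation of $F$ by $A$, and $\eps$. Each only has to pass a threshold that is uniform on compact sets of parameters, and the conclusions at $p$ involve only the values chosen at $p$. We may therefore take $N$ to be a sufficiently large smooth function of $t$, patch polynomial approximations of $F$ by a locally finite smooth partition of unity in $t$, and take $\eps$ to be a sufficiently small positive smooth function of $t$. The matrices remain polynomial in $s$, and \eqref{formula} gives a $\mc{C}^{k-1}$ family of exposing maps over $\mb{D}$. So Problem \ref{Problem} has a positive answer whenever the arcs exist. We make no claim about families without such arcs.

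\end{document}
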